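\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\diamond}
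\newcommand{\del}{\partial}
\newcommand{\eqs}{\mathfrak{eq}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\lioustr}{\mathsf{Liou}_{\mathsf{str}}}
\newcommand{\lioudef}{\mathsf{Liou}^{\mathrm{Def}}_{\Delta}}
\newcommand{\Liou}{\mathcal L\mathrm{iou}}
\newcommand{\Catinf}{\mathcal C\mathrm{at}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{Localizing stabilized Liouville sectors, one interval at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lazarev, Sylvan, and Tanaka that the $\infty$-category of stabilized Liouville sectors is obtained from an ordinary category of strict embeddings by inverting sectorial equivalences.

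For each $n$, we consider the ordinary category of families of sectors over the $n$-simplex. A one-parameter movie shows that, once we stabilize and localize, this category no longer depends on $n$. The remaining geometry is a Moser argument for sectors with corners. We need no horn filling, isotopy extension, or smooth approximation.

The proof also gives an equivalence, before stabilization, between the barycentric model of Lazarev--Sylvan--Tanaka and the simplicially enriched category of sectorial embeddings.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An invariant of Liouville sectors usually starts life as a functor on an ordinary category. The wrapped Fukaya category, for instance, is pushed forward along one embedding at a time~\cite{GPS}. When does such an invariant also see the topology of spaces of embeddings?

Lazarev, Sylvan, and Tanaka~\cite{LST} showed that, after stabilization, it is enough for the invariant to invert sectorial equivalences. Our purpose is to give a simpler proof of this fact.

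We begin with the vocabulary. Sectors may have corners, and are recalled in Definition~\ref{defn. sector}.

\begin{defn}
A \emph{sectorial embedding} is a proper, codimension zero embedding $f: M\to N$ of sectors such that $f^*\lambda^N-\lambda^M=du$ for a compactly supported function $u$. It is \emph{strict} if $f^*\lambda^N=\lambda^M$. It is a \emph{sectorial equivalence} if it has an inverse up to isotopy through sectorial embeddings. Neither the inverse nor the isotopies need be strict. As in the embedding spaces of~\cite{LST}, the functions $u$ arising in an isotopy are supported in a common compact set.
\end{defn}

\begin{notation}
We write $\lioustr$ for the ordinary category of sectors and strict embeddings, and $\eqs$ for the class of its morphisms that are sectorial equivalences. \emph{Stabilization} is the endofunctor $T=T^*[0,1]\times -$. For any $\cA$ on which $T$ acts, we put
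\[
\cA^\dd:=\colim\bigl(\cA\xrightarrow{T}\cA\xrightarrow{T}\cdots\bigr).
\]
The union of the images of $\eqs$ in $\lioustr^\dd$ is denoted by $\eqs^\dd$.
\end{notation}

\subsection{The localization theorem}

The model used in~\cite{LST} for the $\infty$-category of sectors is called $\lioudef$. Its simplices are diagrams of families of sectors, indexed by barycentric subdivisions (Definition~\ref{defn. D}). It carries an action of $T$ and receives a map $j$ from $\lioustr$. The following is Theorem~C of that work.

\begin{maintheorem}\label{theorem. A}
The functor $j^\dd:\lioustr^\dd\to(\lioudef)^\dd$ induces an equivalence of $\infty$-categories
\[
\lioustr^\dd[(\eqs^\dd)^{-1}]\xrightarrow{\ \sim\ }(\lioudef)^\dd.
\]
\end{maintheorem}

\begin{remark}\label{remark. reading}
In the first instance $\lioudef$ is only a semisimplicial set. In~\cite{LST} it is shown to satisfy the weak Kan condition, and is then given degeneracies. We neither use nor reprove this. A semisimplicial set with designated identity edges always presents an $\infty$-category (Recollection~\ref{rec. units}), and we prove the theorem for the $\infty$-category so presented. It then holds for every choice of degeneracies making the target an $\infty$-category and $j^\dd$ a functor. We take definitions from~\cite{LST}, but no results.
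\end{remark}

\subsection{Three \texorpdfstring{$\infty$}{infinity}-categories of Liouville sectors}

The most evident $\infty$-category of sectors is the one whose mapping spaces are the simplicial sets $\Emb(M,N)$ of smooth families of sectorial embeddings. We call it $\Liou$. Unfortunately $T$ does not visibly act on it, because a product with $T^*[0,1]$ destroys compact supports.

So we work in a third model. Let $\Str_n$ be the ordinary category whose objects are families of sectors over $\Delta^n$, and whose morphisms are families of strict embeddings (Section~\ref{section. families}). Then $\Str_0=\lioustr$, and $T$ acts on the simplicial object $\Str_\bullet$. We set
\begin{equation}\label{eqn. L}
\cL:=\colim_{[n]\in\Delta^{\mathrm{op}}}\Str_n,
\end{equation}
where the colimit is taken in $\infty$-categories.

\begin{maintheorem}\label{theorem. B}
There are equivalences $\Liou\simeq\cL\simeq\lioudef$ of $\infty$-categories under $\lioustr$. The second commutes with $T$.
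\end{maintheorem}

In particular, if $\dim M=\dim N$, the space of maps from $M$ to $N$ in the localization is $\colim_k\Emb(T^kM,T^kN)$.

\begin{remark}
In~\cite[Sections~8 and~9]{LST}, the mapping spaces of the barycentric models are computed one at a time. An equivalence of $\infty$-categories with the enriched category is argued for informally, and left to later work. We note that our embedding spaces are modeled by smooth simplices throughout. Their comparison with continuous simplices plays no role in Theorem~\ref{theorem. A}, and we do not revisit it.
\end{remark}

\subsection{The geometric idea}

A family $X$ over $\Delta^n$ is joined to a constant family $X_v$ by contracting $\Delta^n$ to a vertex $v$. The movie of this contraction is again a family over $\Delta^n$, and it receives natural strict embeddings
\[
TX_v\longrightarrow \Mov\longleftarrow TX.
\]
Both are equivalences. Indeed, this can be checked at $v$, where nothing moves. Hence all the terms of~\eqref{eqn. L} agree after stabilizing and localizing, and their colimit agrees with the term $n=0$.

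The proof in~\cite{LST} instead builds an inverse functor from movies over simplices of all dimensions at once. It relies on horn filling by isotopy extension, on the computation of mapping spaces, and on homotopies indexed by twice-subdivided simplices. In our argument the colimit~\eqref{eqn. L} supplies the coherence. Each $n$ is treated separately, and the only movies are over an interval.

\begin{remark}[Earlier work]
Movies are due to Eliashberg~\cite[Section~3.3]{El}. The insight that they turn families into single strict embeddings, at the cost of stabilizing, belongs to~\cite{LST}. So does the use of shrinking isotopies to make room near the boundary. Lemma~\ref{lemma. Moser} adapts the Moser argument for Liouville manifolds~\cite[Proposition~11.8]{CE}, and takes the place of the corner rounding and Gray stability used in~\cite[Section~4.5]{LST}.

That cylinder objects let one recover a simplicial category by localization goes back to Dwyer and Kan~\cite{DK}; see also~\cite[Proposition~1.3.4.7]{HA} and the general criterion in~\cite{ACK}. Section~\ref{section. localization} is a version of this idea in which the cylinder exists only after applying $T$. Some such mechanism is needed: for smooth disks of a fixed dimension, the corresponding localization statement is false~\cite[Theorem~A.11]{Ar}.
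\end{remark}

\section{Some Liouville geometry in families}

After fixing definitions, which follow~\cite[Section~2]{LST}, we establish the three geometric facts we need:
\begin{itemize}
\item the two ends of a deformation are sectorially equivalent (Corollary~\ref{cor. Moser}),
\item a sector can be shrunk strictly into its interior (Lemma~\ref{lemma. shrinking}), and
\item a deformation has a functorial movie (Construction~\ref{construction. movie}).
\end{itemize}

\subsection{Basic definitions}\label{section. families}

On an exact symplectic manifold $(M,\omega=d\lambda)$, define the Liouville field $Z$ and the Hamiltonian field $v_H$ by $\iota_Z\omega=\lambda$ and $\iota_{v_H}\omega=-dH$. Cartan's formula gives
\begin{equation}\label{eqn. Cartan}
\Lie_{v_H}\lambda=d(ZH-H).
\end{equation}

\begin{defn}\label{defn. sector}
A \emph{Liouville sector} is an exact symplectic manifold with corners $(M,\lambda)$, equipped at each point $x$ of codimension $i$ with germs of \emph{boundary coordinates} $(q_1,p_1),\dots,(q_i,p_i)$, subject to the following conditions.
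\begin{enumerate}[(S1)]
\item The boundary coordinates are the second component of a chart near $x$ with values in $F\times T^*[0,1)^i$, where $F$ has no boundary. In this chart $\lambda=\lambda^F+\sum p_j\,dq_j$.
\item At a point $y$ near $x$, the boundary coordinates are, up to order, the pairs $(q_j,p_j)$ with $q_j(y)=0$.
\item There is a proper smooth $R:M\to\RR_{\geq0}$ with $ZR=R$ outside a compact set.
\end{enumerate}
\end{defn}

We call $\{q_j=0\}$ a \emph{boundary face}, and we drop the index when discussing one face at a time. In a chart we have $Z=Z^F+\sum p_j\del_{p_j}$. So $Z$ is tangent to every boundary face, and for any function $H$,
\begin{equation}\label{eqn. boundary}
dq(v_H)=\del_pH,\qquad Z(\del_pH)=\del_p(ZH-H).
\end{equation}

From now on $S$ denotes a compact manifold with corners.

\begin{defn}\label{defn. family}
A \emph{family of sectors} $X$ over $S$ is a manifold $M$ with boundary coordinates, together with a 1-form $\Lambda$ on $M\times S$ that can be written as $\lambda+dh$, where $\lambda$ is a 1-form on $M$ and $h$ is a smooth function on $M\times S$. We require that the restrictions $\lambda_s$ of $\Lambda$ to the fibers make $M$ a sector, uniformly in $s$:
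\begin{enumerate}[(i)]
\item the charts in (S1) can be taken independent of $s$, and
\item there is a proper smooth $R:M\times S\to\RR_{\geq0}$ with $ZR=R$ outside a compact set.
\end{enumerate}
Here $Z$ is the fiberwise Liouville field. Note that $\omega=d\lambda_s$ does not depend on $s$.
\end{defn}

These are the bordered exact deformations of~\cite{LST}. The function $h$ need not have compact support.

\begin{remark}[The cylindrical end]\label{remark. end}
Choose $r>0$ so that $ZR=R$ on $\{R\geq r\}$. The flow $\Phi^z$ of $Z$ is complete, and identifies $\{R\geq r\}$ with $\{R=r\}\times[0,\infty)$. Every backward orbit eventually stays in $\{R<r\}$. A continuous function that is $Z$-invariant outside a compact set is therefore bounded. The same holds for a function defined along the boundary faces.
\end{remark}

\begin{defn}\label{defn. Sec}
Let $X=(M,\Lambda^X)$ and $Y=(N,\Lambda^Y)$ be families over $S$. A \emph{family of sectorial embeddings} $X\to Y$ is a proper\footnote{It is equivalent to ask that each $f_s$ be proper. Locally in $S$, a high level set of $R^X$ is then sent into the cylindrical end of $Y$, and beyond that level set $f$ commutes with the Liouville flows.} smooth map $f:M\times S\to N\times S$ over $S$ such that each $f_s$ is a codimension zero embedding, and
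\[
f_s^*\lambda^Y_s=\lambda^X_s+du_s
\]
for a compactly supported smooth function $u$ on $M\times S$. It is \emph{strict} if we can take $u=0$.

Families and their sectorial embeddings form a category $\Sec(S)$. We let $\Str(S)$ be the subcategory of strict embeddings, and put $\Str_n=\Str(\Delta^n)$. Both categories pull back along smooth maps $S'\to S$. An \emph{isotopy} of morphisms $X\to Y$ is a morphism between the pullbacks of $X$ and $Y$ to $S\times[0,1]$.
\end{defn}

Since the Liouville flow expands volume, a sector of positive dimension has no compact component. Thus $u_s$ is determined by $f_s$ and the two forms. In dimension zero we always take $u=0$.

\subsection{Moser's argument with corners}

We make no attempt to keep Moser's vector field tangent to the boundary. It suffices that it point inward, and we arrange this by adding a large multiple of the following Hamiltonian.

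\begin{lemma}\label{lemma. I}
Every family over $S$ admits a smooth function $I$ on $M\times S$ such that $ZI=I$, and such that $\del_pI=1$ along every boundary face. Given finitely many families with the same $M$, $\omega$, and boundary coordinates, we may arrange that $I_s$ depends only on the form $\lambda_s$.
\end{lemma}

\begin{proof}
Let $L\subset M$ be a compact set containing the projection of $\{R\leq r\}$ for each of the families. Fix a smooth function $\beta$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1]$. In a chart as in (S1), consider
\[
I_0=\sum_j\beta(q_j/\epsilon)\,p_j.
\]
Near an interior point we use the empty sum. On a fixed small neighborhood of any point $y$, the terms with $q_j(y)>0$ vanish once $\epsilon$ is small. So by (S2) and compactness, for small $\epsilon$ these expressions glue to a function $I_0$ near $L$. It satisfies both required equations there, for all of the forms $\lambda_s$.

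Now set $I_s(x)=e^zI_0(\Phi_s^{-z}x)$ for $z\gg0$. The right side is independent of $z$ once the orbit has entered $\{R<r\}$. Hence $I$ is smooth, $I_s$ depends only on $\lambda_s$, we have $ZI=I$, and $I=I_0$ on $\{R<r\}$. By~\eqref{eqn. boundary}, $\del_pI$ is $Z$-invariant along the boundary faces, so it equals $1$ along all of them.
\end{proof}

Now let $X$ be a family over $S\times[0,1]$. Write $t$ for the last coordinate, $X_t$ for the restriction to $S\times\{t\}$, and $\dot h=\del_th=\Lambda(\del_t)$. In a boundary chart, $d_M\dot h=\del_t\lambda_{s,t}$ is pulled back from $F$. Therefore
\begin{equation}\label{eqn. hdot}
\del_p\dot h=\del_q\dot h=0.
\end{equation}

\begin{lemma}\label{lemma. Moser}
Let $X$ be a family over $S\times[0,1]$.
\begin{enumerate}[(a)]
\item There is a smooth function $H$ on $M\times S\times[0,1]$ such that
\[
g:=ZH-H+\dot h
\]
has compact support, and $\del_pH>0$ along every boundary face.
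\item For any such $H$, the flow $\phi^{t_0,t_1}$ of $v_H$ from time $t_0$ to time $t_1\geq t_0$ is defined on all of $M$. These maps form a family of sectorial embeddings $X_{t_0}\to X_{t_1}$ with parameters $(s,t_0,t_1)$. They are strict if $g=0$, and have image in the interior if $t_0<t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the cylindrical end, $ZH-H=-\dot h$ is a linear ordinary differential equation along the flow lines. Solve it with $H=0$ on $\{R=r\}$, and cut off the solution near this level. By~\eqref{eqn. boundary} and~\eqref{eqn. hdot}, $Z(\del_pH)=0$ along the boundary faces outside a compact set. So $\del_pH$ is bounded along them. Adding a large multiple of $I$ makes it positive, and does not change $g$.

(b) Let $V=\del_t+v_H$. By~\eqref{eqn. Cartan},
\begin{equation}\label{eqn. Moser}
\del_t\lambda_{s,t}+\Lie_{v_H}\lambda_{s,t}=d_Mg.
\end{equation}
The left side equals $\iota_{[V,Z]}\omega$, so $V$ commutes with $Z$ outside a compact set. Thus $VR/R$ is $Z$-invariant outside a compact set, and it follows that $V\log(1+R)$ is bounded.

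Consequently no trajectory of $V$ escapes to infinity. None leaves through the boundary in forward time, since $v_H$ points strictly inward by~\eqref{eqn. boundary}. So the flow exists, and enters the interior immediately. The same bound shows that it is proper. Integrating~\eqref{eqn. Moser} gives
\[
(\phi^{t_0,t_1})^*\lambda_{s,t_1}=\lambda_{s,t_0}+d\int_{t_0}^{t_1}g_{s,t}\circ\phi^{t_0,t}\,dt,
\]
and the integral has compact support, again by the bound.
\end{proof}

\begin{cor}\label{cor. Moser}
For any family $X$ over $S\times[0,1]$, there are morphisms $X_0\to X_1$ and $X_1\to X_0$ in $\Sec(S)$ that are inverse up to isotopy.
\end{cor}

\begin{proof}
Applying the lemma also to the time-reversed family gives embeddings $\psi^{t_1,t_0}:X_{t_1}\to X_{t_0}$ for $t_0\leq t_1$. The morphisms are $\phi^{0,1}$ and $\psi^{1,0}$. The isotopies are $\psi^{t,0}\phi^{0,t}$ and $\phi^{t,1}\psi^{1,t}$.
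\end{proof}

\begin{lemma}[Shrinking]\label{lemma. shrinking}
Every family $X$ admits an isotopy of strict embeddings $\sigma^t:X\to X$ such that $\sigma^0=\id$ and $\sigma^1$ has image in the interior. For finitely many families as in Lemma~\ref{lemma. I}, we may arrange that $\sigma^t_s$ depends only on $t$ and $\lambda_s$.
\end{lemma}

\begin{proof}
Pull $X$ back to $S\times[0,1]$ and apply Lemma~\ref{lemma. Moser}(b) to $H=I$, for which $g=0$.
\end{proof}

\subsection{Movies over an interval}

Give $T^*[0,1]$ the Liouville form $\xi\,dt$. Fix a smooth map $\nu:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$.

\begin{construction}\label{construction. movie}
We define a functor
\[
\Mov:\Str(S\times[0,1])\to\Str(S).
\]
First pull back all objects and morphisms along $\id_S\times\nu$. Having done so, send a family $(M,\Lambda)$ to
\[
(T^*[0,1]\times M,\ \xi\,dt+\Lambda),
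\]
with the product boundary coordinates. We check below that this is a family over $S$.

If $f:X\to Y$ is strict, the form $\Lambda^X-f^*\Lambda^Y$ vanishes in the $M$ directions. Let $b$ be its $dt$ component, and put
\[
\Mov(f)_s(t,\xi,x)=\bigl(t,\ \xi+b(x,s,t),\ f_{s,t}(x)\bigr).
\]
This is a proper embedding. It is the only strict map covering $f$, so the construction respects composition.

The affine maps of $[0,1]$ onto $[0,\frac13]$ and $[\frac23,1]$ induce strict embeddings
\begin{equation}\label{eqn. ends}
TX_0\longrightarrow\Mov(X)\longleftarrow TX_1.
\end{equation}
They are natural in $X$, because $b$ vanishes over these two intervals.
\end{construction}

\begin{lemma}\label{lemma. movie}
$\Mov(X)$ is a family of sectors over $S$.
\end{lemma}

\begin{proof}
The fiberwise forms are $\lambda_{s,t}+(\xi+\dot h)\,dt$, with differential $\omega+d\xi\wedge dt$. They split near $\del M$ by~\eqref{eqn. hdot}, and near $t=0,1$ by the choice of $\nu$. It remains to check condition (ii) of Definition~\ref{defn. family}.

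The Liouville field is $\widehat Z=Z+(\xi+\dot h)\del_\xi$. Take $H$ and $g$ from Lemma~\ref{lemma. Moser}(a), and let $w=\xi+H$. Then $\widehat Zw=w+g$. The function $\rho=R^2+w^2$ is proper, and
\[
\widehat Z\rho=2\rho+2R\,(ZR-R)+2wg.
\]
As $ZR-R$ and $g$ are bounded, we have $\rho\leq\widehat Z\rho\leq3\rho$ on $\{\rho\geq c\}$ for large $c$. The flow of $\widehat Z$ therefore identifies this set with $\{\rho=c\}\times[0,\infty)$. The exponential of the second coordinate, cut off near $\{\rho=c\}$, is the required function.
\end{proof}

Applied to families independent of $t$, the lemma shows that $T$ is an endofunctor of $\Str(S)$. It commutes with pullback in $S$.

\section{\texorpdfstring{$\infty$}{Infinity}-categorical tools}

We recall four standard results, and prove one criterion for a functor to be an equivalence.

A simplicial set will stand for the $\infty$-category it presents in the Joyal model structure, and a category for its nerve. Filtered colimits and finite products of simplicial sets compute those of $\infty$-categories. We use freely that localization commutes with colimits, which is immediate from the universal properties. We work in a universe large enough that the categories of sectors are small.

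\subsection{Presentations of \texorpdfstring{$\infty$}{infinity}-categories}

For a simplicial object $\mathsf C_\bullet$ in ordinary categories, let $|\mathsf C_\bullet|$ be its colimit in $\Catinf$. Let $N_k\mathsf C_\bullet$ be the simplicial set whose $n$-simplices are strings of $k$ composable morphisms in $\mathsf C_n$.

\begin{recollection}[{\cite[Section~14]{Re}, \cite[Section~4]{JT}}]\label{rec. Rezk}
Rezk completion is a colimit-preserving functor from simplicial spaces to $\Catinf$. It preserves the mapping spaces and the homotopy category of a Segal space, and takes the levelwise discrete nerve of a category to that category. Hence $|\mathsf C_\bullet|$ is the completion of $[k]\mapsto N_k\mathsf C_\bullet$. This has two consequences.
\begin{enumerate}[(a)]
\item If $\mathsf C_\bullet\to\mathsf C'_\bullet$ induces a weak homotopy equivalence on each $N_k$, then $|\mathsf C_\bullet|\to|\mathsf C'_\bullet|$ is an equivalence.
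\item If $\mathsf C_\bullet$ has a constant set of objects, and so is a simplicially enriched category, then $|\mathsf C_\bullet|$ has the mapping spaces and homotopy category of this enriched category.
\end{enumerate}
\end{recollection}

\begin{recollection}[{\cite[Corollary~3.3.4.3]{HTT}, in dual form}]\label{rec. Grothendieck}
Let $\int\mathsf C_\bullet$ be the category of pairs $([n],Y)$ with $Y\in\mathsf C_n$. A morphism $([n'],Y')\to([n],Y)$ consists of $\theta:[n']\to[n]$ and a map $Y'\to\theta^*Y$. It is \emph{Cartesian} if the latter is an isomorphism. Then $|\mathsf C_\bullet|$ is, naturally in $\mathsf C_\bullet$, the localization of $\int\mathsf C_\bullet$ along the Cartesian morphisms.
\end{recollection}

\begin{recollection}[{Joyal; see~\cite[Theorem~1.3]{St}}]\label{rec. last vertex}
Let $B$ be a simplicial set, with category of simplices $\Delta/B$. The last vertex map $\ell_B:\Delta/B\to B$ sends a string $\Delta^{m_0}\to\cdots\to\Delta^{m_n}\to B$ to the $n$-simplex spanned by the images of the last vertices $m_0,\dots,m_n$. It is a localization along the morphisms of $\Delta/B$ that preserve the last vertex.
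\end{recollection}

\begin{recollection}[{\cite[Theorem~1.1]{Ta}}]\label{rec. units}
Let $K$ be a semisimplicial set, some of whose edges are designated \emph{constant}. Let $\langle K\rangle$ be the $\infty$-category obtained by freely adjoining degeneracies and then inverting the constant edges. For a simplicial set $B$, with the degenerate edges designated constant, the counit $\langle B\rangle\to B$ is an equivalence.

The reference states this when $B$ is an $\infty$-category. The general case follows from the case of simplices by skeletal induction. Indeed, before localizing, both sides are functors to marked simplicial sets that preserve colimits and monomorphisms.
\end{recollection}

\subsection{Recognizing an equivalence}

\begin{lemma}\label{lemma. criterion}
Let $e:\cB\to\cA$ be a functor of $\infty$-categories that has a section up to homotopy. Suppose $\cB$ is a filtered colimit, with structure maps $\iota_\alpha:\cB_\alpha\to\cB$. Suppose also that for each $\alpha$ there is a functor $r_\alpha:\cA\to\cB$ with $r_\alpha e\iota_\alpha\simeq\iota_\alpha$. Then $e$ is an equivalence.
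\end{lemma}

\begin{proof}
The functor $\Map(\Delta^1,-)$ from $\Catinf$ to spaces preserves filtered colimits and detects equivalences. So we may assume that everything is a space. Any two elements of $\pi_0\cB$, or of a homotopy group of $\cB$, come from a single $\cB_\alpha$. If $e\iota_\alpha$ identifies them, so does $r_\alpha e\iota_\alpha$, and hence so does $\iota_\alpha$. Thus $e$ is injective on $\pi_0$ and on all homotopy groups. The section makes it surjective on $\pi_0$, and then on the homotopy groups of every component.
\end{proof}

\begin{remark}
No compatibility is required as $\alpha$ varies. This is why the section is needed. The shift endomorphism of the infinite symmetric group is conjugate to the identity on each finite symmetric group, but it is not surjective.
\end{remark}

\section{\texorpdfstring{$\cL$ and $\Liou$}{L and Liou} are equivalent}\label{section. enriched}

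Here we prove the first half of Theorem~\ref{theorem. B}. In particular, we learn which strict embeddings become invertible in $\cL=|\Str_\bullet|$.

\begin{notation}
Let $\Sec_{n,m}$ be the category whose objects are families over $\Delta^n$, and whose morphisms are the morphisms in $\Sec(\Delta^n\times\Delta^m)$ between their pullbacks. So $\Sec_{n,0}=\Sec(\Delta^n)$, while $\Sec_{0,\bullet}$ is the simplicially enriched category of sectors with mapping spaces $\Emb(M,N)$. We define $\Liou:=|\Sec_{0,\bullet}|$.
\end{notation}

\begin{prop}\label{prop. enriched}
The following three functors under $\lioustr$ are equivalences:
\[
\cL=|\Str_\bullet|\longrightarrow|\Sec_{\bullet,0}|\longrightarrow\colim_{n,m}\Sec_{n,m}\longleftarrow|\Sec_{0,\bullet}|=\Liou.
\]
\end{prop}

\begin{cor}\label{cor. W}
A strict embedding of sectors is invertible in $\cL$ if and only if it is a sectorial equivalence.
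\end{cor}

\begin{proof}
By definition, the sectorial equivalences are the embeddings that are invertible in the homotopy category of $\Liou$.
\end{proof}

We will produce simplicial homotopies in the following way. Suppose that each $n$-simplex is assigned data over $\Delta^n\times[0,1]$, compatibly with simplicial operators. An $n$-simplex of $\Delta^1$ is an affine map $\tau:\Delta^n\to[0,1]$, and we restrict the data to the graph of $\tau$.

The main point is that a string of embeddings can be made strict by changing the Liouville forms.

\begin{lemma}\label{lemma. strictify}
For each $k$, the inclusion $N_k\Str_\bullet\subset N_k\Sec_{\bullet,0}$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Call this inclusion $P\subset Q$, and let $K\subset Q$ be a finite connected simplicial subset. It suffices to homotope $(K,K\cap P)\to(Q,P)$, as a map of pairs, to a map into $P$.

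A simplex of $K$ is a string of families
\[
X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}\cdots\xrightarrow{f_{k-1}}X_k,\qquad f_i^*\lambda_{i+1}=\lambda_i+du_i,
\]
where we suppress the parameter $s$. As $K$ is connected, the manifold $M_i$ underlying $X_i$, with its symplectic form and boundary coordinates, is the same for all simplices.

We make two choices, each once for all of $K$. First, choose shrinking isotopies $\sigma_i^t$ of the $X_i$ by Lemma~\ref{lemma. shrinking}, and put $\sigma_i=\sigma_i^1$. The union of the sets $\sigma_i(M_i)\cap\supp u_i$, over all simplices and all parameters, is a compact subset of the interior of $M_i$. Second, choose a function $\chi_i$ that equals $1$ on this union and has compact support in the interior.

Define functions $a_i$ on $M_i$, depending on $s$, by
\[
a_0=0,\qquad a_{i+1}=(f_i)_*\bigl((\sigma_i)_*a_i-\chi_iu_i\bigr),
\]
where pushforward means extension by zero. By induction, $a_i$ is smooth in all variables and has compact support in the interior. Since $\sigma_i$ is strict and $\chi_iu_i=u_i$ on its image,
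\begin{equation}\label{eqn. strict}
(f_i\sigma_i)^*(\lambda_{i+1}+da_{i+1})
=\sigma_i^*\bigl(\lambda_i+du_i+d((\sigma_i)_*a_i)-d(\chi_iu_i)\bigr)
=\lambda_i+da_i.
\end{equation}

Now consider, over $\Delta^n\times[0,1]$, the forms $\Lambda_i+d(ta_i)$ and the maps $f_i\sigma_i^t$. The forms are unchanged near the boundary and near infinity, so this is a string of sectorial embeddings between families of sectors. At each $s$, the construction depends only on the original string at $s$. It is therefore compatible with simplicial operators, and gives a homotopy $K\times\Delta^1\to Q$.

The homotopy starts at the inclusion, and ends in $P$ by~\eqref{eqn. strict}. If the original string is strict, all the $u_i$ and $a_i$ vanish, so the string stays strict throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop. enriched}]
The first functor is an equivalence by Lemma~\ref{lemma. strictify} and Recollection~\ref{rec. Rezk}(a).

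For the second, fix $m$ and $k$. Restriction to a vertex $v$ of $\Delta^m$ retracts $N_k\Sec_{\bullet,m}$ onto $N_k\Sec_{\bullet,0}$. This is a deformation retraction, by pulling back along $(s,y,t)\mapsto(s,\,ty+(1-t)v)$. So $|\Sec_{\bullet,0}|\to|\Sec_{\bullet,m}|$ is an equivalence for every $m$. Now take the colimit over $m$.

For the third, fix $n$ and consider the enriched functor $\Sec_{0,\bullet}\to\Sec_{n,\bullet}$. Contracting $\Delta^n$ in the same way shows that it is a homotopy equivalence on mapping spaces. If we pull a family back along this contraction, Corollary~\ref{cor. Moser} shows that the family is equivalent in $\Sec_{n,\bullet}$ to a constant one. So $|\Sec_{0,\bullet}|\to|\Sec_{n,\bullet}|$ is an equivalence by Recollection~\ref{rec. Rezk}(b). Now take the colimit over $n$.
\end{proof}

\section{Localization}\label{section. localization}

We now prove the localization theorem in the model $\cL$.

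\begin{theorem}\label{theorem. localization}
The functor $\lioustr^\dd\to\cL^\dd$ is a localization along $\eqs^\dd$.
\end{theorem}

\begin{notation}
Let $W_n$ be the class of morphisms of $\Str_n$ that become invertible in $\cL$, and put
\[
\cB_n:=\Str_n[W_n^{-1}].
\]
By the definition of $\cL$ as a colimit, a morphism and its pullback along any simplicial operator have equivalent images in $\cL$. So the simplicial operators preserve the classes $W_n$, and \emph{membership in $W_n$ can be tested at any one vertex}. Since $T$ acts on $\cL$, it preserves $W_n$ as well. Finally, $W_0=\eqs$ by Corollary~\ref{cor. W}.
\end{notation}

\begin{lemma}\label{lemma. constant}
For every $n$, the inclusion of constant families induces an equivalence $\cB_0^\dd\to\cB_n^\dd$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem. localization}, assuming Lemma~\ref{lemma. constant}]
The colimit of the $\cB_n$ is the localization of $\cL$ along morphisms that are already invertible, so it is $\cL$. By the lemma, the simplicial object $\cB_\bullet^\dd$ is equivalent to a constant one. Since $\Delta^{\mathrm{op}}$ is weakly contractible,
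\[
\lioustr^\dd[(\eqs^\dd)^{-1}]\simeq\cB_0^\dd\simeq\colim_n\cB_n^\dd\simeq\bigl(\colim_n\cB_n\bigr)^\dd\simeq\cL^\dd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma. constant}]
Write $\const:\cB_0\to\cB_n$ for the inclusion, and $\ev:\cB_n\to\cB_0$ for restriction to a vertex $v$. Both are simplicial operators, so they commute with $T$, and $\ev^\dd\circ\const^\dd\simeq\id$.

Let $C:\Delta^n\times[0,1]\to\Delta^n$ be the contraction $C(s,t)=ts+(1-t)v$. For $X\in\Str_n$, the maps~\eqref{eqn. ends} give natural transformations
\[
T(\const\,\ev X)\longrightarrow\Mov(C^*X)\longleftarrow TX.
\]
At the vertex $v$, the family $C^*X$ is independent of $t$. There, each map is the self-embedding of $T^*[0,1]\times X_v$ induced by an increasing affine embedding $[0,1]\to[0,1]$, and is isotopic to the identity through such maps. Hence both transformations lie in $W_n$. We conclude that
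\begin{equation}\label{eqn. key}
T\circ\const\circ\ev\simeq T
\end{equation}
as functors $\Str_n\to\cB_n$, and therefore as endofunctors of $\cB_n$.

Let $\iota_k:\cB_n\to\cB_n^\dd$ be the $k$th structure map of the colimit. Then
\[
\const^\dd\,\ev^\dd\,\iota_k\simeq\iota_k\,\const\,\ev\simeq\iota_{k+1}\,T\,\const\,\ev\simeq\iota_{k+1}\,T\simeq\iota_k.
\]
By Lemma~\ref{lemma. criterion}, $\ev^\dd$ is an equivalence. So is its section $\const^\dd$.
\end{proof}

\begin{warning}
We do not claim that the equivalence~\eqref{eqn. key} commutes with $T$. Taking a movie and stabilizing each add an interval, and the two orders differ by a transposition. Lemma~\ref{lemma. criterion} is what allows us to ignore this.
\end{warning}

\section{The barycentric model (the proofs of Theorems~\ref{theorem. A} and~\ref{theorem. B})}

It remains to identify $\cL$ with the model of~\cite{LST}. This uses no Liouville geometry, only the ability to pull families back along smooth maps. The argument is in the spirit of Kan's comparison of a simplicial set with its extension~\cite{Kan}.

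\subsection{Barycentric diagrams of families}

For a non-empty subset $A\subset[n]$, let $\Delta^A\subset\Delta^n$ be the corresponding face.

The definition in~\cite{LST} depends on a choice of collars. These identify a neighborhood of each face $\Delta^{A'}\subset\Delta^A$ with $\Delta^{A'}\times[0,\epsilon)^{A\setminus A'}$, compatibly with composition of face inclusions. Data over a simplex are \emph{collared} if, near each face, they are pulled back along the projection to that face. Any such choice will do for us.

\begin{defn}\label{defn. D}
An $n$-simplex $X$ of $D$ consists of a family $X_A\in\Str(\Delta^A)$ for each non-empty $A\subset[n]$, and a morphism $X_{A'}\to X_A|_{\Delta^{A'}}$ in $\Str(\Delta^{A'})$ for each non-empty $A'\subset A$. We require the following.
\begin{enumerate}[(D1)]
\item These morphisms are compatible with composition, and are identities when $A'=A$.
\item If $\max A'=\max A$, the morphism is an isomorphism at the vertex $\max A$.
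\end{enumerate}
Faces are given by restricting to subsets. The semisimplicial set $\lioudef\subset D$ consists of the simplices whose families and morphisms are all collared. The functor $T$ acts on both, one family at a time.

The map $j:\lioustr\to\lioudef$ sends $M_0\to\cdots\to M_n$ to the simplex in which $X_A$ is the constant family $M_{\max A}$. The \emph{constant} edges are the edges $j(\id_M)$.
\end{defn}

\begin{remark}
This is the definition of~\cite[Section~5.2]{LST}, with two changes of notation. First, $X_A$ is recorded there by the form $\Lambda+\xi\,ds$ on $M_A\times T^*\Delta^A$, and a morphism $f$ by a strict embedding of these manifolds that covers it. As in Construction~\ref{construction. movie}, there is exactly one such embedding: it translates $\xi$ by the difference of the source form and the pulled-back target form. Second, each simplex is enlarged there by outer collars. All data are constant across these, so they carry no information.
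\end{remark}

Having dropped the collaring condition, we can give $D$ degeneracies.

\begin{construction}\label{construction. Q}
Let $X\in D_m$, and let $v:[n]\to[m]$ be order-preserving. We also write $v$ for the induced affine map and its restrictions to faces. Suppose that $A\mapsto Q_A\subset[m]$ preserves inclusions, and that
\[
v(A)\subset Q_A,\qquad\max Q_A=v(\max A).
\]
Then the families $v^*X_{Q_A}\in\Str(\Delta^A)$, with the pulled-back morphisms, form an $n$-simplex of $D$. The choice $Q_A=v(A)$ makes $D$ a simplicial set. The map $j:\lioustr\to D$ is then simplicial, and the degenerate edges are the constant ones.
\end{construction}

\subsection{\texorpdfstring{$D$ is equivalent to $\cL$}{D is equivalent to L}}

Let $\cG=\int\Str_\bullet$, and let $\gamma:\cG\to\cL$ be the localization of Recollection~\ref{rec. Grothendieck}.

\begin{construction}
We define a simplicial map $J:\cG\to D$. Consider a string
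\[
([m_0],Y_0)\to\cdots\to([m_n],Y_n).
\]
For $A\subset[n]$ with maximum $a$, let $v_A:A\to[m_a]$ send $i$ to the image of the last vertex of $[m_i]$. Then $J$ of the string is given by $A\mapsto v_A^*Y_a$, with morphisms pulled back from those of the string. Inclusions with equal maxima give identities, so (D2) holds. The map $J$ commutes with $T$, and restricts to $j$ on $\Str_0\subset\cG$.

In the other direction, we define a functor $\tp:\Delta/D\to\cG$ by $X\mapsto([m],X_{[m]})$ for $X\in D_m$. It sends the morphism $\theta^*X\to X$ over $\theta:[m']\to[m]$ to the morphism given by $\theta^*X_{\theta[m']}\to\theta^*X_{[m]}$.
\end{construction}

\begin{prop}\label{prop. D}
$J$ induces an equivalence $\cL\to D$.
\end{prop}

\begin{proof}
We show that $J$ and $\tp$ descend to mutually inverse functors.

\emph{$J$ descends.} A family $Y$ over $\Delta^n$ determines a simplex $A\mapsto Y|_{\Delta^A}$ of $D$, all of whose morphisms are identities. Every Cartesian morphism is isomorphic to one whose component $Y'\to\theta^*Y$ is an identity, and $J$ takes the latter to an edge of this kind. Such an edge is invertible: pull its family back along the affine maps $\Delta^2\to\Delta^1$ that send the vertices to $(0,1,0)$ and to $(1,0,1)$. So $J\simeq\beta\gamma$ for a functor $\beta:\cL\to D$.

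\emph{$\tp$ descends.} By (D2), $\tp$ takes the inclusion of the last vertex of a simplex to a Cartesian morphism. By two-out-of-three, $\gamma\circ\tp$ inverts every morphism that preserves the last vertex. So by Recollection~\ref{rec. last vertex}, $\gamma\circ\tp\simeq\alpha\ell_D$ for a functor $\alpha:D\to\cL$.

\emph{$\alpha\beta\simeq\id$.} The functor $\tp\circ(\Delta/J):\Delta/\cG\to\cG$ takes a string as above to $([n],v_{[n]}^*Y_n)$. The functor $\ell_\cG$ takes it to $([m_n],Y_n)$. The Cartesian morphisms over $v_{[n]}$ form a natural transformation from the first to the second. Therefore
\[
\alpha\beta\gamma\ell_\cG\simeq\alpha J\ell_\cG=\alpha\ell_D\circ(\Delta/J)\simeq\gamma\circ\tp\circ(\Delta/J)\simeq\gamma\ell_\cG.
\]
We may cancel $\ell_\cG$ and $\gamma$, since they are localizations.

\emph{$\beta\alpha\simeq\id$.} Since $\beta\alpha\ell_D\simeq J\circ\tp$, it suffices to show that $\ell_D\simeq J\circ\tp$. An $n$-simplex of $\Delta/D$ is a string $[m_0]\to\cdots\to[m_n]$ together with $X\in D_{m_n}$. Let $P_i\subset[m_n]$ be the image of $[m_i]$, and let $v(i)=\max P_i$. In the notation of Construction~\ref{construction. Q}, the map $\ell_D$ is given by $Q_A=v(A)$, and $J\circ\tp$ is given by $Q_A=P_{\max A}$. For an order-preserving $\tau:[n]\to[1]$, take
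\[
Q_A=\begin{cases}v(A)&\text{if }\tau(\max A)=0,\\ P_{\max A}&\text{if }\tau(\max A)=1.\end{cases}
\]
This defines a simplicial map $(\Delta/D)\times\Delta^1\to D$ from $\ell_D$ to $J\circ\tp$. Its component at $X\in D_m$ is $j$ applied to the isomorphism $X_{\{m\}}\to X_{[m]}|_{m}$ of (D2). So it is a natural equivalence.
\end{proof}

\subsection{Removing the collars}

\begin{prop}\label{prop. collars}
The inclusion $i:\lioudef\to D$ induces an equivalence $\langle\lioudef\rangle\to\langle D\rangle\simeq D$.
\end{prop}

\begin{proof}
Any smooth self-map of $\Delta^n$ that takes each face into itself acts on $D_n$ by pullback. By a \emph{collapse} we mean a system of collared smooth maps $c:\Delta^n\to\Delta^n$, for $n\geq0$, that commute with face inclusions. A collapse gives a semisimplicial map $c^*:D\to\lioudef$ preserving constant edges.

We first claim that every finite semisimplicial subset $K\subset\lioudef$ is fixed pointwise by some $c^*$. Choose $\delta>0$ so that all the data in $K$ are pulled back from each facet on its collar of width $2\delta$. Let $\kappa$ be a smooth non-decreasing function that vanishes near $0$ and satisfies $\kappa(t)=t$ for $t\geq\delta$. For $n\leq\dim K$, define $c$ by applying $\kappa$ to every collar coordinate. If $\delta$ is small, compatibility of the collars makes this well defined, collared, and compatible with faces. It fixes the data in $K$.

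For larger $n$ we proceed by induction. The prescribed values on the faces determine a collared map near $\del\Delta^n$. This germ extends over $\Delta^n$ by a partition of unity, because the target is convex. The claim follows.

Next we claim that $\langle ic^*\rangle\simeq\id$ for any collapse $c$. Given $X\in D_n$ and an $n$-simplex of $\Delta^1$, viewed as an affine map $\tau:\Delta^n\to[0,1]$, pull $X$ back along
\[
s\mapsto(1-\tau(s))\,s+\tau(s)\,c(s).
\]
This is a semisimplicial map $D\times\Delta^1\to D$ that restricts to $\id$ and $ic^*$ at the two ends. It takes every edge whose first component is constant to a constant edge. By Recollection~\ref{rec. units}, it therefore gives a natural equivalence, as claimed.

Now $\langle\lioudef\rangle$ is the filtered colimit of the $\langle K\rangle$. The second claim gives a section of $\langle i\rangle$, and the first gives the functors $r_\alpha$ of Lemma~\ref{lemma. criterion}. So $\langle i\rangle$ is an equivalence.
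\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{theorem. B}]
Propositions~\ref{prop. enriched}, \ref{prop. D}, and~\ref{prop. collars} give equivalences
\[
\Liou\simeq\cL\xrightarrow{\ \sim\ }D\xleftarrow{\ \sim\ }\langle\lioudef\rangle
\]
under $\lioustr\simeq\langle\lioustr\rangle$. The last two are induced by $J$ and $i$, which commute strictly with $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem. A}]
Passing to colimits along $T$, we obtain equivalences
\[
\cL^\dd\simeq D^\dd\simeq\langle(\lioudef)^\dd\rangle
\]
under $\lioustr^\dd$. By Theorem~\ref{theorem. localization}, each is the localization of $\lioustr^\dd$ along $\eqs^\dd$.

Finally, suppose that $(\lioudef)^\dd$ is given degeneracies for which it is an $\infty$-category and $j^\dd$ is a functor, as in~\cite{LST}. Every vertex lies in the image of $j^\dd$, so the degenerate edges are exactly the constant ones. By Recollection~\ref{rec. units}, the counit $\langle(\lioudef)^\dd\rangle\to(\lioudef)^\dd$ is an equivalence, and by naturality it is compatible with $j^\dd$.
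\end{proof}

\end{document}
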